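\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\vc}{{\vec c}}
\newcommand{\vn}{{\vec n}}
\newcommand{\vu}{{\vec u}}
\newcommand{\vv}{{\vec v}}

\title[Corners and directional entropy]{Corners and the Directional Entropy
of Rank One $\mathbb Z^d$ Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rank one actions, directional entropy}
\subjclass[2020]{37A15, 37A35}

\begin{document}
\maketitle

\section{Introduction}

A measure preserving $\BZ^d$ action has rank one if there is a sequence of
Rohlin towers whose levels approximate every measurable set. When the towers
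are rectangles that grow in all directions, the action has entropy zero. Its
individual transformations need not: Rudolph \cite{Ru} built a rank one
$\BZ^2$ action in which one generator is a Bernoulli shift. Robinson and
\c{S}ahin \cite{RS} showed that such behavior requires very eccentric
rectangles. Their main theorem \cite[Theorem 4.4]{RS} says that if the
rectangles have \emph{subexponential eccentricity}, then Milnor's directional
entropy $h_n(T,V)$ \cite{Mil} vanishes for every subspace $V$ of every
dimension $1\le n\le d$.

In this paper we give a short proof of that theorem. If $s_j$ and $\ell_j$ are
the shortest and longest sides of the $j$th rectangle, we show that
\begin{equation}\label{bound}
h_n(T,V)\le c_d\,\liminf_{j\to\infty}\frac{\log\ell_j}{s_j^{\,n}},
\end{equation}
where $c_d$ depends only on $d$.

The statement in \cite{RS} needs one correction.\footnote{All references to
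\cite{RS} are to the arXiv version of September 2008. We have not compared it
with the journal version.} Subexponential eccentricity is defined there by
\begin{equation}\label{printed}
\limsup_{j\to\infty}\frac{\log\ell_j}{s_j}<\infty .
\end{equation}
The proof, however, uses times $t_j$ with $\log\ell_j=o(t_j)$ and $t_j=o(s_j)$
along a subsequence, and these exist only if
\begin{equation}\label{zero}
\liminf_{j\to\infty}\frac{\log\ell_j}{s_j}=0 .
\end{equation}
The word ``subexponential'' also suggests that a zero limit was intended.
Inequality (\ref{bound}) gives the entire conclusion under (\ref{zero}), and it
gives every case $n\ge2$ under (\ref{printed}). The remaining case of the
printed statement cannot be proved, because it is false. For each $d\ge2$ we
construct an action with a direction of positive entropy for which the upper
limit in (\ref{printed}) is finite, and in fact as small as we please.

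The proof in \cite{RS} begins by replacing the towers with a refining sequence,
using a generalization of a theorem of Baxter \cite{Bax} whose proof occupies a
section of that paper. It then separates the levels into good and bad ones,
estimates the entropy of each part, and balances the estimates at an
intermediate time scale. It also uses limit theorems of Milnor \cite{Mil} and
of Boyle and Lind \cite{BL}, and it obtains the case $n=d$ from simple spectrum
and Sinai's theorem. We know of no other earlier proof. The argument here
needs none of these steps. It rests on one observation: the tower name of a
point over a box no larger than the tower is determined by its symbols at the
$2^d$ corners of the box. This holds at every point, so there are no bad levels
and no boundary estimates.

Two ingredients have precedents. For $d=1$ the observation is the familiar fact
that a window no longer than a tower meets at most two passes through it. That
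fact lies behind the complexity bounds for rank one transformations (see
Ferenczi \cite{Fe} and the survey \cite[\S4.8]{KKW}). Covering a strip by
rectangles that carry few names is the method by which Broderick, Cyr and Kra
\cite[Proposition 3.2 and Corollary 3.3]{BCK} prove that certain $\BZ^2$
subshifts of low complexity have zero topological directional entropy.

Section~\ref{s:def} fixes notation and recalls the elementary facts about
entropy that we need. Section~\ref{s:main} states the results and contains the
whole proof of (\ref{bound}). The counterexample, on which that proof does not
depend, is constructed in Section~\ref{s:last}.

\section{Basic definitions}\label{s:def}

Throughout, $T$ is a free measure preserving $\BZ^d$ action on a Lebesgue
probability space $(X,\mu)$.

\subsection{Rectangles}

A \emph{rectangle} is a set $R=\BZ^d\cap\prod_{i=1}^d[a_i,b_i]$, where
$a_i\le b_i$ are integers. Its \emph{sides} are the numbers $b_i-a_i$, and its
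\emph{corners} are the points of $\prod_{i=1}^d\{a_i,b_i\}$. For a sequence
$\cR=\{R_j\}$ of rectangles, $s_j$ and $\ell_j$ denote the shortest and longest
sides of $R_j$. Such a sequence is a \emph{F\o lner sequence} exactly when
$s_j\to\infty$.

\subsection{Partitions}

All partitions are finite and measurable. We write $\cP\le\cQ$ if $\cQ$ refines
$\cP$. We write $\cP_j\to\epsilon$ if for each measurable $A$ there are unions
$A_j$ of atoms of $\cP_j$ with $\mu(A\triangle A_j)\to0$. For a bounded set
$F\subseteq\BR^d$, put
\[
\cP^F=\bigvee_{\vv\in F\cap\BZ^d}T^{-\vv}\cP .
\]

The entropy $H(\cP)$ is monotone, subadditive, $T$-invariant, and at most the
logarithm of the number of atoms (see \cite[Chapter 4]{Wa}). We also use two
standard facts about conditional entropy. The first is
\begin{equation}\label{compare}
H(\cP^F)\le H(\cQ^F)+|F\cap\BZ^d|\,H(\cP\mid\cQ),
\end{equation}
which holds because
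$H(\cP^F\mid\cQ^F)\le\sum_{\vv}H(T^{-\vv}\cP\mid T^{-\vv}\cQ)$. The second is
\begin{equation}\label{approx}
H(\cP\mid\cP_j)\to0\quad\text{whenever }\cP_j\to\epsilon .
\end{equation}
This does not require the $\cP_j$ to refine one another. Indeed,
$\mathbb E(1_A\mid\cP_j)$ is the best $\cP_j$-measurable approximation to $1_A$
in $L^2$, so it converges to $1_A$. Now
$H(\cP\mid\cP_j)=\sum_{A\in\cP}\int\phi(\mathbb E(1_A\mid\cP_j))\,d\mu$, where
$\phi(x)=-x\log x$ is continuous on $[0,1]$ and vanishes at $0$ and $1$.

\subsection{Towers}

Suppose $\mu(B)>0$ and the sets $T^\vu B$, $\vu\in R$, are pairwise disjoint.
These sets, called \emph{levels}, and the complement $E$ of their union, called
the \emph{error set}, form a partition. We call it a \emph{tower} of
\emph{shape} $R$ with \emph{base} $B$.

\begin{defn}
The action $T$ is \emph{$\cR$ rank one}, where $\cR=\{R_j\}$, if it has towers
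$\cP_j$ of shape $R_j$ with $\cP_j\to\epsilon$.
\end{defn}

\subsection{Directional entropy}

Let $V\subseteq\BR^d$ be a subspace of dimension $n\ge1$. Let $Q$ be a unit
cube in $V$, let $Q'$ be a unit cube in $V^\perp$ centered at $\vec0$, and put
$S(V,t,m)=tQ+mQ'$. As in \cite{RS}, define
\[
h_n(T,V)=\sup_{\cP}\ \sup_{m>0}\ \limsup_{t\to\infty}
\frac1{t^n}H\bigl(\cP^{S(V,t,m)}\bigr).
\]
For $n=d$ we take $Q=[0,1]^d$ and $Q'=\{\vec0\}$, and this is the ordinary
entropy of $T$.

\section{Eccentricity and directional entropy}\label{s:main}

Our main estimate holds for all growth rates of the sides.

\begin{thm}\label{main}
Let $\cR$ be a F\o lner sequence of rectangles and let $T$ be an $\cR$ rank one
$\BZ^d$ action. For every $1\le n\le d$ and every $n$-dimensional subspace $V$,
\[
h_n(T,V)\le d\,2^d\bigl(2\sqrt d\,\bigr)^{d-n}\,
\liminf_{j\to\infty}\frac{\log\ell_j}{s_j^{\,n}} .
\]
\end{thm}

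Since $s_j\to\infty$, the theorem of Robinson and \c{S}ahin follows at once.

\begin{cor}\label{cor}
Let $T$, $\cR$ and $V$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] If {\rm(\ref{zero})} holds, then $h_n(T,V)=0$ for all $1\le n\le d$.
\item[(b)] If {\rm(\ref{printed})} holds, then $h_n(T,V)=0$ for all
$2\le n\le d$, and $h_1(T,V)$ is bounded uniformly over all lines $V$.
\end{enumerate}
\end{cor}

When $d=1$, condition (\ref{zero}) is automatic. When $d\ge2$, the next result
shows that the $0$ in (\ref{zero}) cannot be relaxed to any positive bound.

\begin{thm}\label{sharp}
For every $d\ge2$ and $\delta>0$ there are a F\o lner sequence $\cR$ of
rectangles with $\limsup_j(\log\ell_j)/s_j<\delta$ and an $\cR$ rank one
$\BZ^d$ action $T$ with $h_1(T,\BR\vec e_1)>0$.
\end{thm}

We postpone the proof of Theorem~\ref{sharp} to Section~\ref{s:last}.

\subsection{The corner lemma}

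\begin{lem}\label{corner}
Let $\cQ$ be a tower whose shape is a rectangle $R$. Let $C$ be a rectangle
each of whose sides is at most the corresponding side of $R$, and let $K$ be
the set of corners of $C$. Then $\cQ^C=\cQ^K$. In particular,
\[
H(\cQ^C)\le2^d\log(|R|+1).
\]
\end{lem}

\begin{proof}
Let $\vv\in C$ and $\vu\in R$. The rectangle $R+\vv-\vu$ meets $C$ at $\vv$. An
interval that meets $[a,b]$ and has length at least $b-a$ contains $a$ or $b$.
Applying this in each coordinate, we find $\vc\in K$ and $\vu'\in R$ with
$\vc=\vu'+\vv-\vu$. If $B$ is the base of $\cQ$, then
\[
T^{-\vv}(T^{\vu}B)=T^{-\vc}(T^{\vu'}B),
\]
which is a union of atoms of $\cQ^K$. As $\vu$ ranges over $R$, this accounts
for all atoms of $T^{-\vv}\cQ$ but one, and the last is the complement of their
union. Hence $T^{-\vv}\cQ\le\cQ^K$ for all $\vv\in C$, so $\cQ^C=\cQ^K$.
Finally, $|K|\le2^d$ and $\cQ$ has at most $|R|+1$ atoms.
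\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix a partition $\cP$ and $m>0$, and write $S=S(V,t,m)$. For an integer
$s\ge1$, let $N_s(t)$ be the number of grid cubes $s\vec z+[0,s]^d$,
$\vec z\in\BZ^d$, that meet $S$. These cubes have diameter $s\sqrt d$, so they
all lie in a box of volume $(t+2s\sqrt d)^n(m+2s\sqrt d)^{d-n}$. Comparing
volumes,
\begin{equation}\label{count}
\limsup_{t\to\infty}\frac{N_s(t)}{t^n}\le\frac{(m/s+2\sqrt d)^{d-n}}{s^n}.
\end{equation}

Let $\cP_j\to\epsilon$ be towers of shape $R_j$. Apply (\ref{compare}) with
$\cQ=\cP_j$, cover $S$ by grid cubes of side $s_j$, and use Lemma~\ref{corner}
on each cube. Since $|R_j|+1\le(\ell_j+2)^d$ and $|S\cap\BZ^d|\le N_1(t)$, this
gives
\begin{equation}\label{key}
H(\cP^S)\le N_{s_j}(t)\,d\,2^d\log(\ell_j+2)+N_1(t)\,H(\cP\mid\cP_j).
\end{equation}
By (\ref{count}), for all large $j$,
\begin{multline*}
\limsup_{t\to\infty}\frac{H(\cP^S)}{t^n}\le
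d\,2^d\Bigl(\frac m{s_j}+2\sqrt d\Bigr)^{d-n}\,
\frac{\log(\ell_j+2)}{s_j^{\,n}}\\
+(m+2\sqrt d)^{d-n}H(\cP\mid\cP_j).
\end{multline*}
Take the lower limit as $j\to\infty$. The last term tends to $0$ by
(\ref{approx}), while $m/s_j\to0$ and $\log(\ell_j+2)/\log\ell_j\to1$. What
remains is the stated bound, which depends on neither $\cP$ nor $m$.\qed

\medskip
\noindent{\bf Comment.} The same lines prove \cite[Theorem 4.2]{RS}, that some
direction has entropy zero whatever the eccentricity. Pass to a subsequence on
which the longest side of $R_j$ is parallel to a fixed axis $V$. Once
$s_j\ge m\sqrt d$, the set $S\cap\BZ^d$ is covered by at most $t/\ell_j+1$
translates of $R_j$. This number can replace $N_{s_j}(t)$ in (\ref{key}), and
$h_1(T,V)=0$ follows because $\log(\ell_j+2)/\ell_j\to0$.

\section{The proof of Theorem~\ref{sharp}}\label{s:last}

As in Rudolph's example \cite{Ru}, horizontal entropy will come from tall, thin
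towers. We form the rows of each tower by pairing rows of the previous one in
all possible ways, in the spirit of independent cutting and stacking (see
\cite{Sh}). Two columns with coprime periods list each pair exactly once, and
this keeps the height exponential in the width.

\subsection{The construction}

Suppose first that $d=2$. Let $w$ be a power of $2$ with $(\log3)/w<\delta$.
For $j\ge0$ put
\[
p_j=2^jw,\qquad q_0=2,\qquad q_{j+1}=q_j(q_j+1),
\]
and let $R_j=\{0,\dots,p_j-1\}\times\{0,\dots,q_j-1\}$. Since
$q_{j+1}\ge q_j^2$ and $q_{j+1}+1\le(q_j+1)^2$, we have
\begin{equation}\label{growth}
2^{2^j}\le q_j<3^{2^j}.
\end{equation}
Thus $s_j=p_j-1$ and $\ell_j=q_j-1$ for large $j$, and
$\limsup_j(\log\ell_j)/s_j\le(\log3)/w<\delta$. Let
\[
J_j=\{(0,kq_j):0\le k\le q_j\}\cup\{(p_j,k(q_j+1)):0\le k<q_j\}.
\]
The $2q_j+1$ translates $R_j+\vv$, $\vv\in J_j$, are disjoint subsets of
$R_{j+1}$. The left half of $R_{j+1}$ is tiled by $q_j+1$ of them. The right
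half contains the other $q_j$, each with one empty row above it.

We cut and stack according to this pattern. Begin with disjoint unit intervals
$I_0(\vu)$, $\vu\in R_0$. At stage $j$, order $J_j$, cut each $I_j(\vu)$ into
$|J_j|$ equal intervals, and name these $I_{j+1}(\vu+\vv)$, $\vv\in J_j$, from
left to right. To each unused site of $R_{j+1}$ assign a new interval of the
same length, called a \emph{spacer}. This step multiplies the total length by
\[
\frac{|R_{j+1}|}{|R_j|\,|J_j|}=1+\frac1{2q_j+1}.
\]
By (\ref{growth}), the union $X$ of all the intervals has finite Lebesgue
measure, which we normalize to obtain $\mu$.

Let $T^\vn$ translate $I_j(\vu)$ onto $I_j(\vu+\vn)$ whenever $\vu$ and
$\vu+\vn$ both lie in $R_j$. These definitions agree from one stage to the
next. Since $\cR=\{R_j\}$ is a F\o lner sequence and $\mu$ is finite, they
define a measure preserving $\BZ^2$ action almost everywhere. It is free,
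because for $\vn\ne\vec0$ the intervals $I_j(\vu)$ and $I_j(\vu+\vn)$ are
disjoint. The intervals $I_j(\vu)$ are the levels of a tower $\cP_j$ of shape
$R_j$. Their lengths tend to $0$, as does the measure of the error set $E_j$.
So $\cP_j\to\epsilon$, and $T$ is $\cR$ rank one.

\subsection{The horizontal entropy}

Label the levels of $\cP_0$ by their sites, and label $E_0$, which is the union
of all the spacers, by $*$. Each level of $\cP_j$ lies in one atom of $\cP_0$.
So for $0\le y<q_j$, row $y$ of $\cP_j$ spells a word $W_j(y)$ of length $p_j$.
Let $W_j(q_j)$ be the word consisting of $p_j$ stars. By construction,
\[
W_{j+1}(y)=W_j\bigl(y\bmod q_j\bigr)\;W_j\bigl(y\bmod(q_j+1)\bigr),
\qquad0\le y<q_{j+1}.
\]

We claim that $W_j(0),\dots,W_j(q_j)$ are distinct. This is clear for $j=0$. If
it holds for $j$, then for $y<q_{j+1}$ the word $W_{j+1}(y)$ determines both
residues of $y$, and so it determines $y$ by the Chinese remainder theorem. It
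also differs from $W_{j+1}(q_{j+1})$, since its first half is not all stars.
This proves the claim.

Let $\cC_j$ be the partition of $X$ into $E_j$ and the $p_j$ columns
$\bigcup_yI_j(i,y)$, and let $F_j=\{-p_j,\dots,p_j-1\}\times\{0\}$. If
$x\in I_j(i,y)$, then the $\cP_0$ labels of the points $T^{(k,0)}x$,
$-i\le k<p_j-i$, spell $W_j(y)$, which determines $y$. Hence
$\cP_j\le\cC_j\vee\cP_0^{F_j}$. Every level of $\cP_j$ has measure at most
$1/q_j$, so
\[
H(\cP_0^{F_j})\ge H(\cP_j)-H(\cC_j)\ge(1-\mu(E_j))\log q_j-\log(p_j+1).
\]
The set $S(\BR\vec e_1,2p_j,1)$ contains an integer translate of $F_j$.
Therefore, by (\ref{growth}),
\[
h_1(T,\BR\vec e_1)\ge\limsup_{j\to\infty}\frac{H(\cP_0^{F_j})}{2p_j}
\ge\frac{\log2}{2w}>0 .
\]

For $d>2$, take the product of this action with $d-2$ dyadic odometers, letting
each new generator act on its own odometer only. The product action is free.
Each odometer has towers of height $p_j$ converging to $\epsilon$, so the
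product is rank one with shapes $R_j\times\{0,\dots,p_j-1\}^{d-2}$. The numbers
$s_j$ and $\ell_j$ and the entropy estimate are unchanged.\qed

\end{document}
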